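\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={165mm,225mm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title{\bf A Short Proof of Uniform Large Deviations for McKean--Vlasov
Fractional $(\alpha,p)$-Laplacian Equations with Superlinear Noise on $\R^d$}
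\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~Wang, Z.~Chen and B.~Wang recently proved global well-posedness and the
Freidlin--Wentzell and Dembo--Zeitouni uniform large deviation principles (LDPs)
for McKean--Vlasov stochastic fractional $(\alpha,p)$-Laplacian equations on $\R^d$
with superlinear noise. We give a short, self-contained proof of their three theorems.
It rests on one energy estimate, one integration by parts in time, and Girsanov's theorem.
It needs no domain expansion, tail estimates, compact embeddings, pseudo-monotonicity
or abstract large deviation criterion. The proof also removes their restriction
$p^*\le\frac{p+2}2$, $q^*\le\frac{q+2}2$ on the growth of the noise: the uniform LDPs
hold for all $p^*<p$ and $q^*<q$, with bounds valid at each fixed noise intensity.
\end{abstract}

\section{Introduction}

\subsection{Background on uniform large deviations}
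To study exit times and invariant measures of a system with small noise, one needs
large deviation bounds that are uniform in the initial state. Two formulations are in
common use, one due to Freidlin and Wentzell \cite{FW} and one to Dembo and Zeitouni \cite{DZ}.
Salins \cite{Salins} determined how they are related. Building on the variational
representation of Budhiraja and Dupuis \cite{BD}, he also gave a criterion for the first
that has become the usual tool for stochastic PDEs.

\subsection{The equation}
Let $\alpha\in(0,1)$, $p,q>2$ and $\eps\in(0,1]$. We consider on $\R^d$ the equation
\begin{equation}\label{eq}
d\psi+\mathfrak L\psi\,dt=\sum_{i=1}^2H_i(t,x,\psi,\mathcal L_{\psi(t)})\,dt
+\sqrt\eps\sum_{k\ge1}\sigma_k(t,x,\psi,\mathcal L_{\psi(t)})\,d\cW_k,
\qquad \psi(0)=\psi_0,
\end{equation}
where $\mathcal L_{\psi(t)}$ is the law of $\psi(t)$ and
\[
\mathfrak L\psi(x)=\mathrm{P.V.}\int_{\R^d}|\psi(x)-\psi(x')|^{p-2}
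\big(\psi(x)-\psi(x')\big)\,\mathcal K(x,x')\,dx'.
\]
The kernel is measurable and symmetric, and
$K^{-1}\le|x-x'|^{d+\alpha p}\,\mathcal K(x,x')\le K$ for some $K\ge 1$.
The $\cW_k$ are independent Brownian motions on a stochastic basis
$(\Omega,\mathfrak F,\{\mathfrak F_t\},\PP)$ with the usual conditions.
The drifts $H_1,H_2$ are dissipative of orders $p-1$ and $q-1$,
and $|\sigma_k|^2$ may grow like $|\psi|^{p^*}+|\psi|^{q^*}$.

\subsection{Earlier results and motivation}
\underline{Linear fractional diffusion.} B.~Wang \cite{W1,W2} proved LDPs on $\R^d$ for
Lipschitz and for superlinear noise, recovering compactness from uniform tail estimates.
B.~Wang and Yang \cite{WY}, again with tail estimates, obtained uniformity over all
initial data for a class of Lipschitz noises.

\underline{Abstract equations without compact embeddings.} Hong, Li and Liu \cite{HLL}
treated monotone McKean--Vlasov equations by time discretization. Their noise is Lipschitz
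in the state space and H\"older continuous in time. Theewis and Veraar \cite{TV1,TV2}
allow much more general noise, for equations without law dependence whose principal
part is quasilinear and has maximal regularity.

\underline{Equation \eqref{eq}.} The only treatment known to us is that of R.~Wang, Chen and
B.~Wang \cite{WCW}. They construct solutions on expanding balls. They then verify Salins'
criterion by means of nonlocal tail estimates, local compactness, the Arzel\`a--Ascoli theorem
and a pseudo-monotonicity argument. Their LDPs require $p^*\le\frac{p+2}2$ and
$q^*\le\frac{q+2}2$, and they note that the method does not go beyond these exponents.
Our aim is to show that the inequalities behind well-posedness already give the LDPs.

\subsection{Main results}
Put $\HH=L^2(\R^d)$ with norm $\|\cdot\|$, $\V_1=W^{\alpha,p}(\R^d)$, $\V_2=L^q(\R^d)$ and, for $T>0$,
\[
\cE=C([0,T],\HH)\cap L^p(0,T;\V_1)\cap L^q(0,T;\V_2),
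\]
normed by the sum of the three norms. Conditions {\bf A} and {\bf B} are stated in
Section~\ref{s:cond}. They allow all $p^*\in[2,p)$ and $q^*\in[2,q)$.

\begin{theorem}[Global well-posedness]\label{T1}
Assume {\bf A} and {\bf B}. For every $\psi_0\in L^2(\Omega,\mathfrak F_0;\HH)$,
equation \eqref{eq} has a unique global solution. For each $T>0$ there is $M(T)$,
independent of $\eps$ and $\psi_0$, such that
\[
\E\Big[\sup_{t\le T}\|\psi(t)\|^2+\int_0^T\big(\|\psi\|_{\V_1}^p+\|\psi\|_{\V_2}^q\big)dt\Big]
\le M(T)\big(1+\E\|\psi_0\|^2\big).
\]
\end{theorem}

Write $\psi^\eps_y$ for the solution with deterministic initial value $y\in\HH$.
Let $I_y$ be the rate function \eqref{rate}, and let $I_y^s=\{\varphi\in\cE:I_y(\varphi)\le s\}$.

\begin{theorem}[Freidlin--Wentzell uniform LDP]\label{T2}
Assume {\bf A} and {\bf B}. Each $I_y$ is a good rate function on $\cE$. Given $T,R,s_0,\delta>0$,
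there is $C$ such that, for all $\eps\in(0,1)$ and $\|y\|\le R$,
\begin{align}
\PP\{\|\psi_y^\eps-\varphi\|_\cE<\delta\}&\ge(\tfrac12-C\eps)\,e^{-I_y(\varphi)/\eps},
&&\varphi\in I_y^{s_0},\label{lower}\\
\PP\{\dist_\cE(\psi_y^\eps,I_y^s)\ge\delta\}&\le C\,e^{-s/\eps},&&0\le s\le s_0.\label{upper}
\end{align}
In particular, the Freidlin--Wentzell uniform LDP holds in $\cE$ on every bounded subset of $\HH$.
\end{theorem}

\begin{theorem}[Dembo--Zeitouni uniform LDP]\label{T3}
Assume {\bf A} and {\bf B}. The family $\{\psi^\eps_y\}$ satisfies the Dembo--Zeitouni
uniform LDP in $\cE$, with rate functions $I_y$, on every compact subset of $\HH$.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{WCW}. The two LDPs there assume a
condition {\bf B1}, which is {\bf B} with the smaller range of exponents and further
integrability requirements.

\subsection{Difficulties and methods}
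\begin{itemize}
\item \emph{Existence on $\R^d$.} We run the monotonicity method \cite{Pardoux,KR} directly in
$\HH\cap\V_1\cap\V_2$, so there is only one limit to take. It\^o formulas in such intersections
are known \cite{Pardoux,GS}. We prove the one we need by smoothing, as in Krylov \cite{Krylov}.

\item \emph{Weakly convergent controls.} We compare the controlled solutions with their
expected limit instead of extracting a limit by compactness. Monotonicity leaves one term,
which is linear in a \emph{fixed} Hilbert--Schmidt-valued function. It suffices to treat functions
of rank one, and for these we integrate by parts. The idea of handling this term by approximation
and integration by parts comes from Theewis and Veraar \cite{TV1}, who work in a Hilbertian
triple. It needs only square integrability of the fixed function, which is why the restriction on
$p^*,q^*$ disappears.

\item \emph{Large deviation bounds.} We change the measure and keep the solution fixed. Thus we
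need neither a Yamada--Watanabe solution map nor moment bounds for a controlled stochastic
equation. The lower bound is the classical Cameron--Martin argument. For the upper bound we
essentially condition on the rare event, as in Marton's concentration argument \cite{Marton},
and use F\"ollmer's drift \cite{Follmer,Lehec}. The same drift is combined with a Gronwall comparison
in \cite{DGW} to prove transport inequalities. Lemma~\ref{stab} plays the role of Salins'
hypothesis \cite{Salins}, and the law is frozen as in \cite{HLL,WCW}.
\end{itemize}
From stochastic analysis we use only It\^o's formula in Hilbert space, the
Burkholder--Davis--Gundy (BDG) inequality, martingale representation, Girsanov's theorem,
and the existence theorem for finite-dimensional monotone equations.

\subsection{Outline}
Section 2 proves Theorem~\ref{T1}. Section 3 gives the definitions of the uniform LDPs and the
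changes of measure. Section 4 proves Theorems~\ref{T2} and~\ref{T3}.

\section{Global well-posedness}

\subsection{Spaces and conditions}\label{s:cond}
Fix $T>0$. Let $(p_1,p_2)=(p,q)$, $(p_1^*,p_2^*)=(p^*,q^*)$ and $p_i'=p_i/(p_i-1)$.
The norm of $\V_1$ is given by
\[
\|v\|_{\V_1}^p=\|v\|_{L^p}^p+\iint|v(x)-v(x')|^p|x-x'|^{-d-\alpha p}\,dx\,dx'.
\]
The spaces $\V_1,\V_2$ are separable and reflexive. The space $\V=\HH\cap\V_1\cap\V_2$ is separable
and dense in $\HH$. Elements of $\HH$, $\V_1^*$ and $\V_2^*$ act on $\V$ by restriction, and
$\la\cdot,\cdot\ra$ denotes all pairings. We write $|\cdot|$ for the norm of $\ell^2$, $\HS$ for the
Hilbert--Schmidt operators from $\ell^2$ to $\HH$, and $\U=L^2(0,T;\ell^2)$. Set
\[
D(v)=\|v\|_{\V_1}^p+\|v\|_{\V_2}^q,\qquad
\cN_t(w)=\operatorname*{ess\,sup}_{r\le t}\|w(r)\|^2+\int_0^tD(w(r))\,dr .
\]
Let $\mathcal P_2$ be the set of probability measures $\mu$ on $\HH$ with
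$m(\mu)=\int\|v\|^2\mu(dv)<\infty$, and let $d_2$ be the $L^2$-Wasserstein distance. Then
$d_2^2(\mathcal L_\xi,\mathcal L_\eta)\le\E\|\xi-\eta\|^2$. Finally, $j_r(s)=|s|^{r-2}s$.

\medskip\noindent{\bf Condition A.} For $i=1,2$, the function
$H_i:\R^+\times\R^d\times\R\times\mathcal P_2\to\R$ is continuous and, suppressing $(t,x)$,
\begin{align}
H_i(s,\mu)s&\le-\beta|s|^{p_i}+\phi_1^i\,m(\mu)+\phi_2^i,\label{A1}\\
|H_i(s,\mu)|&\le\phi_3^i|s|^{p_i-1}+\phi_4^i\sqrt{m(\mu)}+\phi_5^i,\label{A2}\\
(H_i(s,\mu)-H_i(\bar s,\nu))(s-\bar s)&\le-\beta(j_{p_i}(s)-j_{p_i}(\bar s))(s-\bar s)
+\phi_6^i|s-\bar s|^2+\phi_7^i\,d_2^2(\mu,\nu).\label{A3}
\end{align}
Here $\beta>0$, the $\phi^i_j(t,x)$ are nonnegative and, locally in time,
\[
\phi_1^i\in L^\infty_tL^1_x,\quad \phi_2^i,\phi_7^i\in L^1_tL^1_x,\quad
\phi_3^i\in L^\infty_tL^\infty_x,\quad \phi_4^i\in L^\infty_tL^{p_i'}_x,\quad
\phi_5^i\in L^{p_i'}_tL^{p_i'}_x,\quad\phi_6^i\in L^1_tL^\infty_x .
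\]
Condition {\bf A} of \cite{WCW} also contains a local Lipschitz bound, which we do not need.

\medskip\noindent{\bf Condition B.} Each $\sigma_k$ is measurable and, with $p_i^*\in[2,p_i)$,
\begin{align}
|\sigma_k(s,\mu)|^2&\le\sigma_{1,k}|s|^{p^*}+\sigma_{2,k}|s|^{q^*}+\sigma_{3,k}(1+m(\mu)),\label{B1}\\
|\sigma_k(s,\mu)-\sigma_k(\bar s,\nu)|^2&\le\sigma_{4,k}^2
\Big(1+\sum_{i=1}^2\big(|s|^{p_i^*-2}+|\bar s|^{p_i^*-2}\big)\Big)|s-\bar s|^2
+\sigma_{5,k}\,d_2^2(\mu,\nu).\label{B2}
\end{align}
The $\sigma_{j,k}$ are functions of $x$, with $\sigma_i\in\ell^1(L^{p_i/(p_i-p_i^*)})$ for $i=1,2$,
$\sigma_3,\sigma_5\in\ell^1(L^1)$ and $\sigma_4\in\ell^1(L^\infty)$.

\subsection{Variational setting}
Define $A_i(t,\cdot,\mu):\V_i\to\V_i^*$ and $B(t,\cdot,\mu):\V\to\HS$ by
\begin{align*}
\la A_1(t,v,\mu),\xi\ra&=\int H_1(t,x,v,\mu)\xi\,dx
-\frac12\iint j_p(v(x)-v(x'))(\xi(x)-\xi(x'))\mathcal K(x,x')\,dx\,dx',\\
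\la A_2(t,v,\mu),\xi\ra&=\int H_2(t,x,v,\mu)\xi\,dx,\qquad\qquad
B(t,v,\mu)z=\sum_kz_k\,\sigma_k(t,\cdot,v,\mu).
\end{align*}
Put $A=A_1+A_2$ and $\cW=(\cW_k)_k$. We usually omit the argument $t$. As in \cite{WCW}, a
\emph{solution} of \eqref{eq} is an adapted process such that, for every $T$, its paths lie in $\cE$,
$\E\cN_T(\psi)<\infty$, and almost surely
\[
\psi(t)=\psi_0+\int_0^tA(\psi,\mathcal L_{\psi})\,dr+\sqrt\eps\int_0^tB(\psi,\mathcal L_\psi)\,d\cW
\quad\text{in }\V^*,\quad t\le T.
\]
The next lemma contains all that we use about the coefficients.

\begin{lemma}\label{struct}
There are $c,C>0$ and $0\le g\in L^1(0,T)$ such that, for a.e.\ $t$, all $v,w\in\V$ and all
$\mu,\nu\in\mathcal P_2$,
\begin{gather}
2\la A(v,\mu),v\ra+5\|B(v,\mu)\|_\HS^2+cD(v)\le g(1+m(\mu)),\label{coer}\\
2\la\Delta A,v-w\ra+5\|\Delta B\|_\HS^2+cD(v-w)\le g\big(\|v-w\|^2+d_2^2(\mu,\nu)\big),\label{mono}\\
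\sum_i\|A_i(v,\mu)\|_{\V_i^*}^{p_i'}+\|B(v,\mu)\|_\HS^2\le CD(v)+g(1+m(\mu)),\label{grow}
\end{gather}
where $\Delta A=A(v,\mu)-A(w,\nu)$ and $\Delta B=B(v,\mu)-B(w,\nu)$.
The maps $A_i(\cdot,\mu)$ and $B(\cdot,\mu)$ are continuous.
\end{lemma}

\begin{proof}
Let $S=\sum_i\int(|v|^{p_i-2}+|w|^{p_i-2})|v-w|^2dx$. Since $p_i^*<p_i$, conditions
\eqref{B1}--\eqref{B2} and the inequalities of H\"older and Young give, for every $\eta>0$,
\begin{equation}\label{Best}
\begin{aligned}
\|B(v,\mu)\|_\HS^2&\le\eta D(v)+C_\eta(1+m(\mu)),\\
\|\Delta B\|_\HS^2&\le\eta S+C_\eta\big(\|v-w\|^2+d_2^2(\mu,\nu)\big).
\end{aligned}
\end{equation}
With $\eta$ small, the first bound, \eqref{A1} and the lower bound on $\mathcal K$ yield \eqref{coer}.
The first bound also gives \eqref{grow}, by \eqref{A2}, H\"older's inequality and $p_i'<2$.
For $r>2$ and $a,b\in\R$,
\[
(j_r(a)-j_r(b))(a-b)\ge\tfrac12(|a|^{r-2}+|b|^{r-2})(a-b)^2\ge2^{1-r}|a-b|^r,
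\]
since the first two expressions differ by $\frac12(|a|^{r-2}-|b|^{r-2})(a^2-b^2)\ge0$.
Apply this to the double integral and to \eqref{A3}. For suitable $c$ and $g$ we get
\[
2\la\Delta A,v-w\ra+\tfrac\beta2S+cD(v-w)\le g\big(\|v-w\|^2+d_2^2(\mu,\nu)\big).
\]
Adding five times the second bound in \eqref{Best}, with $\eta=\beta/10$, gives \eqref{mono}.
That bound and H\"older's inequality also show that $B$ is continuous. The $A_i$ are continuous because
a Carath\'eodory function of growth $r-1$ defines a continuous superposition operator
$L^r\to L^{r'}$. We use this for $H_i$ on $\R^d$, and for $j_p$ on $(\R^{2d},\mathcal K\,dx\,dx')$.
\end{proof}

\subsection{The energy estimate}
Let $w,a_0,a_1,a_2,b$ be progressively measurable. Suppose that almost surely $\cN_T(w)<\infty$,
$a_0\in L^1(0,T;\HH)$, $a_i\in L^{p_i'}(0,T;\V_i^*)$ for $i=1,2$, and $b\in L^2(0,T;\HS)$.
Put $a=a_0+a_1+a_2$. We write $dw=a\,dt+b\,d\cW$ if, for an $\HH$-valued
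$\mathfrak F_0$-measurable $w_0$,
\begin{equation}\label{proc}
w(t)=w_0+\int_0^ta\,dr+\int_0^tb\,d\cW\quad\text{in }\V^*\text{ for a.e.\ }(t,\omega).
\end{equation}

\begin{lemma}\label{ito}
The right side of \eqref{proc} is almost surely continuous in $\HH$. This version of $w$ satisfies
\begin{equation}\label{itof}
\|w(t)\|^2=\|w_0\|^2+\int_0^t\big(2\la a,w\ra+\|b\|_\HS^2\big)dr+2\int_0^t\la w,b\,d\cW\ra .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_n$ be convolution with an even standard mollifier at scale $1/n$. On each of $\HH,\V_1,\V_2$
these operators are contractions and converge strongly to the identity. Each $J_n$ is symmetric on $\HH$.
By Young's inequality it maps $\HH$ boundedly into $\HH\cap W^{1,p}\cap L^q\subset\V$. By transposition it
therefore extends to a bounded map $\V^*\to\HH$.

Let $\bar w$ be the right side of \eqref{proc}, and let $J$ be $J_n$ or $J_n-J_l$.
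It\^o's formula in $\HH$ gives
\[
\|J\bar w(t)\|^2=\|Jw_0\|^2+\int_0^t\big(2\la a,J^2w\ra+\|Jb\|_\HS^2\big)dr+2\int_0^t\la J^2w,b\,d\cW\ra .
\]
Take $J=J_n-J_l$. By dominated convergence, applied also to the quadratic variation of the last term,
the right side tends to zero uniformly in $t$, in probability, as $n,l\to\infty$. So $J_n\bar w$ converges
in $C([0,T],\HH)$ in probability. The limit is $\bar w$, because
$\la J_n\bar w,\xi\ra=\la\bar w,J_n\xi\ra\to\la\bar w,\xi\ra$ for $\xi\in\V$.
Taking $J=J_n$ and passing to the limit in the same way gives \eqref{itof}.
\end{proof}

\begin{lemma}\label{energy}
Let $dw=a\,dt+b\,d\cW$, and let $\tau\le T$ be a stopping time. Suppose that
\[
2\la a,w\ra+2\|b\|_\HS^2+cD(w)\le h\|w\|^2+f\quad\text{a.e.\ on }[0,\tau],
\]
where $f,h\ge0$ are progressively measurable and $\int_0^Th\,dt\le\Lambda$ for a constant $\Lambda$. Then
\[
\E\cN_\tau(w)\le C(c,\Lambda)\,Y,\qquad Y=\E\Big[\|w_0\|^2+\int_0^\tau f\,dt\Big].
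\]
\end{lemma}

\begin{proof}
Assume $Y<\infty$. Put $\rho(t)=\exp(-\int_0^th)\in[e^{-\Lambda},1]$ and
$M_t=\int_0^t\rho\la w,b\,d\cW\ra$. By \eqref{itof}, for $t\le\tau$,
\[
\rho(t)\|w(t)\|^2+\int_0^t\rho\big(\|b\|_\HS^2+cD(w)\big)dr\le\|w_0\|^2+\int_0^tf\,dr+2M_t .
\]
By stopping and monotone convergence, we may assume that $\E\sup_{t\le\tau}\|w\|^2<\infty$ and that
$M_{\cdot\wedge\tau}$ is a martingale. Taking expectations gives
$\E\int_0^\tau\rho(\|b\|_\HS^2+cD(w))\,dt\le Y$. The BDG inequality then gives
\[
\E\sup_{t\le\tau}\rho\|w\|^2\le Y+6\,\E\Big(\sup_{t\le\tau}\rho\|w\|^2\int_0^\tau\rho\|b\|_\HS^2dt\Big)^{1/2}
\le19Y+\tfrac12\E\sup_{t\le\tau}\rho\|w\|^2 .\qedhere
\]
\end{proof}

\subsection{The equation with a prescribed law}
The following result covers both the stochastic equation and the controlled equation.

\begin{proposition}\label{frozen}
Let $\eps\in[0,1]$, $\mu\in C([0,T],\mathcal P_2)$ and $\psi_0\in L^2(\Omega,\mathfrak F_0;\HH)$.
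Let $u$ be progressively measurable with $\|u\|_\U\le N$. Then
\begin{equation}\label{fr}
d\psi=\big(A(\psi,\mu_t)+B(\psi,\mu_t)u\big)dt+\sqrt\eps\,B(\psi,\mu_t)\,d\cW,\qquad\psi(0)=\psi_0,
\end{equation}
has a unique adapted solution with paths in $\cE$. If $\bar\psi$ is the solution for
$(\bar\psi_0,\bar\mu)$ with the same $\eps$ and $u$, then for $t\le T$
\begin{align}
\E\cN_t(\psi)&\le C_N\Big(\E\|\psi_0\|^2+\int_0^tg\,(1+m(\mu_r))\,dr\Big),\label{apr}\\
\E\cN_t(\psi-\bar\psi)&\le C_N\Big(\E\|\psi_0-\bar\psi_0\|^2+\int_0^tg\,d_2^2(\mu_r,\bar\mu_r)\,dr\Big).\label{lip}
\end{align}
\end{proposition}

\begin{proof}
For $F\in\HS$ and $w\in\HH$ we have
\begin{equation}\label{young}
2\la Fu,w\ra\le\|F\|_\HS^2+|u|^2\|w\|^2 .
\end{equation}
Hence \eqref{apr} and \eqref{lip} follow from Lemma~\ref{energy}, by \eqref{coer} and \eqref{mono}
respectively. This also proves uniqueness. To prove existence, we drop $\mu_t$ from the notation.

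\emph{Step 1: Galerkin approximation.} Choose an orthonormal basis $(e_j)\subset\V$ of $\HH$ whose span
is dense in $\V$. Put $P_n\xi=\sum_{j\le n}\la\xi,e_j\ra e_j$ for $\xi\in\V^*$, and let $\Pi_n$ be the
projection of $\ell^2$ onto the first $n$ coordinates. Consider
\[
d\psi_n=P_n\big(A(\psi_n)+B(\psi_n)u\big)dt+\sqrt\eps\,P_nB(\psi_n)\Pi_n\,d\cW,\qquad\psi_n(0)=P_n\psi_0 .
\]
We use \cite[Theorem 3.1.1]{LR}. It says that a finite-dimensional It\^o equation, with progressively
measurable coefficients $a,b$ continuous in the state $x$, has a unique global solution if
$\int_0^T\sup_{|x|\le R}(|a|+|b|^2)\,dt<\infty$ for all $R$ and
\[
2\la a(x),x\ra+|b(x)|^2\le\kappa(1+|x|^2),\qquad
2\la a(x)-a(\bar x),x-\bar x\ra+|b(x)-b(\bar x)|^2\le\kappa|x-\bar x|^2
\]
for an adapted process $\kappa\ge0$ with integrable paths. Lemma~\ref{struct} and \eqref{young} verify
these hypotheses with $\kappa=g(1+m(\mu))+|u|^2$. The proof of \eqref{apr} applies to $\psi_n$, so
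$\sup_n\E\cN_T(\psi_n)<\infty$.

\emph{Step 2: weak limits.} Put $h=1+g+|u|^2$. Let $\mathcal Z$ be the reflexive space of progressively
measurable quadruples $(v,a_1,a_2,b)$ on $[0,T]\times\Omega$ with
\[
v\in L^2(h\,dt\,d\PP;\HH)\cap L^p(\V_1)\cap L^q(\V_2),\qquad a_i\in L^{p_i'}(\V_i^*),\qquad b\in L^2(\HS).
\]
By \eqref{grow}, $z_n=(\psi_n,A_1(\psi_n),A_2(\psi_n),B(\psi_n))$ is bounded in $\mathcal Z$.
Along a subsequence, $z_n\rightharpoonup z=(\psi,a_1,a_2,b)$, and then also
$B(\psi_n)\Pi_n\rightharpoonup b$. The functional $\E\cN_T$ is convex and, by Fatou's lemma, lower
semicontinuous. Hence $\E\cN_T(\psi)<\infty$. Test the Galerkin equation with $e_j$. Bounded linear maps
into $L^1([0,T]\times\Omega)$ preserve weak convergence, so
\[
d\psi=(a_1+a_2+bu)\,dt+\sqrt\eps\,b\,d\cW,\qquad\psi(0)=\psi_0 .
\]
By Lemma~\ref{ito} we may take $\psi$ with paths in $\cE$.

\emph{Step 3: identification.} Let $\rho(t)=\exp(-\int_0^th)$. Define a bounded quadratic form on $\mathcal Z$ by
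\[
\mathcal Q(v,a_1,a_2,b)=\E\int_0^T(T-t)\rho\,\big(2\la a_1+a_2+bu,v\ra+\eps\|b\|_\HS^2-h\|v\|^2\big)dt .
\]
Apply It\^o's formula to $\rho\|\psi\|^2$ and $\rho\|\psi_n\|^2$, take expectations and integrate in time.
The stochastic integrals are martingales, by BDG and the bounds above. Since $P_n$ and $\Pi_n$ are contractions,
\[
\mathcal Q(z)=\E\int_0^T\rho\|\psi\|^2dt-T\,\E\|\psi_0\|^2,\qquad
\mathcal Q(z_n)\ge\E\int_0^T\rho\|\psi_n\|^2dt-T\,\E\|\psi_0\|^2 .
\]
Thus $\liminf\mathcal Q(z_n)\ge\mathcal Q(z)$. Let $\bar z=(\psi,A_1(\psi),A_2(\psi),B(\psi))\in\mathcal Z$.
The map $\zeta\mapsto\mathcal Q(\zeta-\bar z)-\mathcal Q(\zeta)$ is affine and continuous, so
\[
\liminf_n\mathcal Q(z_n-\bar z)\ge\mathcal Q(z-\bar z)=\eps\,\E\int_0^T(T-t)\rho\,\|b-B(\psi)\|_\HS^2\,dt\ge0 .
\]
On the other hand, \eqref{mono} and \eqref{young} give
\[
\mathcal Q(z_n-\bar z)\le-\E\int_0^T(T-t)\rho\,\big(\|\psi_n-\psi\|^2+cD(\psi_n-\psi)\big)dt .
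\]
So a subsequence of $\psi_n$ converges to $\psi$ in $\V$ almost everywhere. By continuity of the coefficients,
$z_n\to\bar z$ almost everywhere along it. Hence $z=\bar z$, and $\psi$ solves \eqref{fr}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We allow $\eps\in[0,1]$. Consider the Banach space of continuous adapted $\HH$-valued processes $\xi$ with
$\E\sup_{t\le T}\|\xi(t)\|^2<\infty$. Let $\Theta\xi$ be the solution of \eqref{fr} with $u=0$ and
$\mu_t=\mathcal L_{\xi(t)}$. By \eqref{apr}, $\Theta$ maps this space into itself. By \eqref{lip},
\[
\E\sup_{r\le t}\|\Theta\xi(r)-\Theta\bar\xi(r)\|^2\le C\int_0^tg(r)\,\E\|\xi(r)-\bar\xi(r)\|^2dr .
\]
The squared Lipschitz constant of $\Theta^n$ is therefore at most $(C\|g\|_{L^1})^n/n!$.
So $\Theta$ has a unique fixed point, which is the unique solution of \eqref{eq} on $[0,T]$.
By uniqueness, the solutions for different $T$ are consistent. The moment bound follows from
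\eqref{apr} and Gronwall's inequality. \qed

\medskip
In the same way, \eqref{lip} and Gronwall's inequality give, for two solutions of \eqref{eq},
\begin{equation}\label{lip0}
\E\cN_T(\psi-\bar\psi)\le C\,\E\|\psi_0-\bar\psi_0\|^2 .
\end{equation}
For deterministic initial data, the construction can be carried out in the augmented filtration of $\cW$.
By uniqueness it gives the same solution. \emph{From now on, $\{\mathfrak F_t\}$ is this filtration.}

\section{Uniform large deviations and changes of measure}

\begin{definition}[\cite{FW}]
The Freidlin--Wentzell uniform LDP holds on $\mathcal B\subset\HH$ if, for all $\delta,s_0>0$,
\begin{gather*}
\liminf_{\eps\to0}\,\inf_{y\in\mathcal B}\,\inf_{\varphi\in I_y^{s_0}}
\big(\eps\ln\PP\{\|\psi^\eps_y-\varphi\|_\cE<\delta\}+I_y(\varphi)\big)\ge0,\\
\limsup_{\eps\to0}\,\sup_{y\in\mathcal B}\,\sup_{0\le s\le s_0}
\big(\eps\ln\PP\{\dist_\cE(\psi^\eps_y,I_y^s)\ge\delta\}+s\big)\le0 .
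\end{gather*}
\end{definition}

\begin{definition}[\cite{DZ}]
The Dembo--Zeitouni uniform LDP holds on $\mathcal B\subset\HH$ if, for all open $G\subset\cE$ and closed $F\subset\cE$,
\begin{gather*}
\liminf_{\eps\to0}\,\inf_{y\in\mathcal B}\eps\ln\PP\{\psi_y^\eps\in G\}\ge-\sup_{y\in\mathcal B}\inf_GI_y,\\
\limsup_{\eps\to0}\,\sup_{y\in\mathcal B}\eps\ln\PP\{\psi_y^\eps\in F\}\le-\inf_{y\in\mathcal B}\inf_FI_y .
\end{gather*}
\end{definition}

Fix $\eps>0$. We call $(\Q,v)$ a \emph{shift} if $\Q$ is a probability measure equivalent to $\PP$ on
$\mathfrak F_T$, $v$ is progressively measurable with paths in $\U$, and
\[
\cW^\Q=\cW-\eps^{-1/2}\int_0^\cdot v\,dt
\]
is a cylindrical Wiener process under $\Q$. Girsanov's theorem \cite[Theorem 10.14]{DPZ} says that $(Z\PP,v)$
is a shift whenever
\begin{equation}\label{dens}
Z=\exp\Big(\eps^{-1/2}\int_0^T\la v,d\cW\ra-\frac{\|v\|_\U^2}{2\eps}\Big)
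\end{equation}
has mean one. In that case
\begin{equation}\label{logZ}
\ln Z=\eps^{-1/2}\int_0^T\la v,d\cW^\Q\ra+\frac{\|v\|_\U^2}{2\eps}.
\end{equation}
We need the following elementary case of F\"ollmer's entropy formula \cite{Follmer,Lehec}.

\begin{lemma}\label{follmer}
Let $Z$ be an $\mathfrak F_T$-measurable probability density that is bounded and bounded away from zero,
and let $\Q=Z\PP$. There is a shift $(\Q,v)$ with $\frac12\E_\Q\|v\|_\U^2=\eps\,\E_\Q\ln Z$.
\end{lemma}

\begin{proof}
By martingale representation, $Z_t:=\E[Z\,|\,\mathfrak F_t]=1+\int_0^t\la\zeta,d\cW\ra$ with
$\E\|\zeta\|_\U^2<\infty$. Put $v=\sqrt\eps\,\zeta/Z_t$. It\^o's formula for $\ln Z_t$ gives \eqref{dens}.
The bounds on $Z$ imply $\E_\Q\|v\|_\U^2<\infty$, so the stochastic integral in \eqref{logZ} has $\Q$-mean zero.
\end{proof}

\section{Uniform large deviations for equation (\ref{eq})}

\subsection{The controlled equation}
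When $\eps=0$ and the data are deterministic, the constructions of Section 2 involve no randomness.
Let $\psi^0_y$ be the solution of \eqref{eq} with $\eps=0$ and $\psi_0=y$. For $u\in\U$, let
$\Phi(y,u)\in\cE$ be the solution, given by Proposition~\ref{frozen}, of
\begin{equation}\label{skel}
\psi'=A(\psi,\delta_{\psi^0_y(t)})+B(\psi,\delta_{\psi^0_y(t)})u,\qquad\psi(0)=y .
\end{equation}
By uniqueness, $\Phi(y,0)=\psi_y^0$. As in \cite{WCW}, the rate function is
\begin{equation}\label{rate}
I_y(\varphi)=\inf\big\{\tfrac12\|u\|_\U^2:\ \Phi(y,u)=\varphi\big\},\qquad\inf\emptyset=\infty .
\end{equation}
If $\|y\|\le R$ and $\|u\|_\U\le N$, then Theorem~\ref{T1}, \eqref{apr} and \eqref{grow} show that
$\psi=\Phi(y,u)$ satisfies
\begin{equation}\label{skb}
\cN_T(\psi)+\int_0^T\big(\|B(\psi,\delta_{\psi_y^0})\|_\HS^2+\|\psi'\|_{\V^*}\big)dt\le C_{R,N}.
\end{equation}

\subsection{Weak-to-strong continuity}
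\begin{lemma}\label{weak}
If $y_n\to y$ in $\HH$ and $u_n\rightharpoonup u$ in $\U$, then $\Phi(y_n,u_n)\to\Phi(y,u)$ in $\cE$.
\end{lemma}

\begin{proof}
Put $w_n=\Phi(y_n,u_n)-\Phi(y,u)$. For $F\in L^2(0,T;\HS)$ define the seminorms
\[
R_n(F)=\sup_{t\le T}\Big|\int_0^t\la F(u_n-u),w_n\ra\,dr\Big| .
\]
Let $F_0=B(\Phi(y,u),\delta_{\psi^0_y})$ and $F_n=B(\Phi(y_n,u_n),\delta_{\psi^0_{y_n}})$, and write
\[
F_nu_n-F_0u=(F_n-F_0)u_n+F_0(u_n-u).
\]
By \eqref{itof}, \eqref{mono}, \eqref{young} and \eqref{lip0},
\[
\|w_n(t)\|^2+c\int_0^tD(w_n)\,dr\le C\|y_n-y\|^2+2R_n(F_0)+\int_0^t(g+|u_n|^2)\|w_n\|^2dr .
\]
Since $(u_n)$ is bounded in $\U$, Gronwall's inequality gives $\cN_T(w_n)\le C(\|y_n-y\|^2+R_n(F_0))$.
It remains to show that $R_n(F_0)\to0$. We show this for every $F$.

By \eqref{skb}, $R_n(F)\le C\|F\|_{L^2(0,T;\HS)}$ uniformly in $n$. So the functions $F$ with $R_n(F)\to0$
form a closed subspace. It therefore suffices to treat $F(t)z=\la\phi(t),z\ra\,\xi$ with $\phi\in\U$ and
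$\xi\in\V$, because these functions span a dense subspace. Put
\[
k_n(t)=\int_0^t\la\phi,u_n-u\ra\,dr .
\]
Weak convergence gives $k_n\to0$ pointwise. The convergence is uniform, because
$|k_n(t)-k_n(r)|\le C\|\phi\|_{L^2(r,t;\ell^2)}$. Integrating by parts and using \eqref{skb},
\[
R_n(F)=\sup_{t\le T}\Big|k_n(t)\la w_n(t),\xi\ra-\int_0^tk_n\la w_n',\xi\ra\,dr\Big|
\le C\|\xi\|_\V\sup_{t\le T}|k_n(t)|\longrightarrow0 .\qedhere
\]
\end{proof}

Bounded sequences in $\U$ have weakly convergent subsequences. So by Lemma~\ref{weak} the infimum in
\eqref{rate} is attained when it is finite, $I_y^s=\{\Phi(y,u):\frac12\|u\|_\U^2\le s\}$, and
\begin{equation}\label{compact}
\bigcup_{y\in\mathcal B}I_y^s\ \text{ is compact in $\cE$ for every compact $\mathcal B\subset\HH$ and $s\ge0$.}
\end{equation}
In particular, $I_y$ is a good rate function.

\subsection{Uniform convergence in probability under a shift}
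\begin{lemma}\label{stab}
Given $R,N,\delta>0$, there is $C_*$ such that, for all $\|y\|\le R$, $\eps\in(0,1]$ and all shifts $(\Q,v)$,
\[
\Q\big\{\|\psi^\eps_y-\Phi(y,v)\|_\cE\ge\delta,\ \|v\|_\U\le N\big\}\le C_*\eps .
\]
\end{lemma}

\begin{proof}
Let $\tau=T\wedge\inf\{t:\int_0^t|v|^2dr>N^2\}$ and $u=v\mathbf 1_{[0,\tau]}$, so that $\|u\|_\U\le N$.
Let $\mu_t$ be the law of $\psi_y^\eps(t)$ \emph{under $\PP$}, and let $\nu_t=\delta_{\psi^0_y(t)}$.
Both are deterministic curves. The process $\psi=\Phi(y,u)$ is adapted: by uniqueness for \eqref{skel}, it
coincides with the solution of \eqref{fr} with zero noise, law $\nu$ and control $u$.

Put $w=\psi^\eps_y-\psi$, $F=B(\psi,\nu)$, $\Delta A=A(\psi_y^\eps,\mu)-A(\psi,\nu)$ and
$\Delta B=B(\psi^\eps_y,\mu)-F$. Under $\Q$ we have $w(0)=0$ and $dw=a\,dt+b\,d\cW^\Q$, where on $[0,\tau]$
\[
a=\Delta A+\Delta B\,u,\qquad b=\sqrt\eps\,(\Delta B+F).
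\]
Since $2\|b\|_\HS^2\le4\|\Delta B\|_\HS^2+4\eps\|F\|_\HS^2$, inequalities \eqref{mono} and \eqref{young} give,
on $[0,\tau]$,
\[
2\la a,w\ra+2\|b\|_\HS^2+cD(w)\le(g+|u|^2)\|w\|^2+g\,d_2^2(\mu_t,\nu_t)+4\eps\|F\|_\HS^2 .
\]
By \eqref{skb}, $\int_0^T\|F\|_\HS^2dt\le C_{R,N}$ pathwise. Lemma~\ref{energy}, applied under $\Q$, yields
\begin{equation}\label{key}
\E_\Q\cN_{t\wedge\tau}(w)\le C\eps+C\int_0^tg(r)\,d_2^2(\mu_r,\nu_r)\,dr,\qquad t\le T,
\end{equation}
with $C$ independent of $y$, $\eps$ and the shift.

First apply \eqref{key} to the shift $(\PP,0)$. Then $\tau=T$, $\psi=\psi_y^0$ and
$d_2^2(\mu_t,\nu_t)\le\E\|w(t)\|^2$. Gronwall's inequality gives $\sup_td_2^2(\mu_t,\nu_t)\le C\eps$.
Inserting this into \eqref{key} for a general shift, we get $\E_\Q\cN_\tau(w)\le C\eps$.
On the event in the statement, $\tau=T$ and $u=v$, so
$\cN_\tau(w)\ge\min\{(\delta/3)^2,(\delta/3)^p,(\delta/3)^q\}$. Markov's inequality finishes the proof.
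\end{proof}

\subsection{The Freidlin--Wentzell uniform LDP}
\begin{proof}[Proof of Theorem \ref{T2}]
Goodness was shown in \eqref{compact}. Take $C_*$ from Lemma~\ref{stab} with $N=\sqrt{2s_0}$.

\emph{Lower bound.} Given $\varphi\in I_y^{s_0}$, choose $v\in\U$ with $\Phi(y,v)=\varphi$ and
$\frac12\|v\|_\U^2=I_y(\varphi)$. Define $Z$ by \eqref{dens}. It has mean one because $v$ is deterministic.
Let $\Q=Z\PP$ and $\Gamma=\{\|\psi^\eps_y-\varphi\|_\cE<\delta\}$. Lemma~\ref{stab} gives
$\Q(\Gamma)\ge1-C_*\eps$. Under $\Q$, the integral in \eqref{logZ} is a centered Gaussian variable.
Hence $Z\le e^{I_y(\varphi)/\eps}$ with $\Q$-probability at least $\frac12$, and
\[
\PP(\Gamma)=\E_\Q[Z^{-1}\mathbf 1_\Gamma]\ge(\tfrac12-C_*\eps)\,e^{-I_y(\varphi)/\eps}.
\]

\emph{Upper bound.} Now let $\Gamma=\{\dist_\cE(\psi_y^\eps,I_y^s)\ge\delta\}\in\mathfrak F_T$, and assume
$\PP(\Gamma)>0$. Apply Lemma~\ref{follmer} to the density
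\[
Z=\eps+(1-\eps)\frac{\mathbf 1_\Gamma}{\PP(\Gamma)},\qquad\eps\le Z\le\frac1{\PP(\Gamma)} .
\]
We obtain a shift $(\Q,v)$ with $\Q(\Gamma)\ge1-\eps$ and $\frac12\E_\Q\|v\|_\U^2\le-\eps\ln\PP(\Gamma)$.
On $\Gamma\cap\{\frac12\|v\|_\U^2\le s\}$ we have $\Phi(y,v)\in I_y^s$, and therefore
$\|\psi_y^\eps-\Phi(y,v)\|_\cE\ge\delta$. By Lemma~\ref{stab}, this event has $\Q$-probability at most $C_*\eps$.
Consequently
\[
-\eps\ln\PP(\Gamma)\ge\tfrac12\E_\Q\|v\|_\U^2\ge s\,\Q\{\tfrac12\|v\|_\U^2>s\}\ge s\,(1-\eps-C_*\eps).
\]
That is, $\PP(\Gamma)\le e^{(1+C_*)s_0}e^{-s/\eps}$. This proves \eqref{lower} and \eqref{upper}.
Taking logarithms gives the Freidlin--Wentzell uniform LDP.
\end{proof}

\subsection{The Dembo--Zeitouni uniform LDP}
The deduction is the usual compactness argument; compare \cite[Theorem 2.7]{Salins}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal B\subset\HH$ be compact.

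Let $F\subset\cE$ be closed and nonempty, and let $0\le s<\inf_{y\in\mathcal B}\inf_FI_y$. If there is no such $s$,
the upper bound is trivial. The compact set in \eqref{compact} is disjoint from $F$, so it lies at some distance
$\delta>0$ from $F$. By \eqref{upper}, $\PP\{\psi^\eps_y\in F\}\le Ce^{-s/\eps}$ for all $y\in\mathcal B$.
Letting $s$ increase to the infimum gives the upper bound.

Let $G\subset\cE$ be open, and let $\infty>s>\sup_{y\in\mathcal B}\inf_GI_y$. If there is no such $s$, the lower
bound is trivial. For each $y\in\mathcal B$ choose $u_y$ with $\frac12\|u_y\|_\U^2\le s$ and $\Phi(y,u_y)\in G$.
By Lemma~\ref{weak}, there are $\delta_y>0$ and a neighborhood of $y$ such that $G$ contains the
$\delta_y$-ball around $\Phi(y',u_y)$ for all $y'$ in that neighborhood. Finitely many of these neighborhoods
cover $\mathcal B$. Let $\delta$ be the least of the corresponding $\delta_y$. Then, for every $y\in\mathcal B$,
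the set $G$ contains the $\delta$-ball around some point of $I_y^s$. By \eqref{lower},
\[
\inf_{y\in\mathcal B}\PP\{\psi_y^\eps\in G\}\ge(\tfrac12-C\eps)\,e^{-s/\eps}.
\]
Letting $s$ decrease to the supremum gives the lower bound.
\end{proof}

\end{document}
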